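# Integral Chow rings of stacks of cyclic covers and of smooth plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie and Vistoli computed the Picard group of the stack $\mathcal H_{\rm sm}(n,r,d)$ of smooth uniform cyclic covers of $\mathbb P^n$. In characteristic zero, we compute its entire integral Chow ring for $n=2$ and all $r,d$ with $rd\ge3$. For arbitrary $n$ we compute the ring after inverting $(rd-1)\gcd(d,n+1)$. We also determine the integral Chow ring of the stack of smooth plane curves of every degree $D\ge3$. Besides the three standard relations, it needs one relation for each prime power dividing $D-1$.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $0$. Chow rings are those of Edidin–Graham [EG], and a subscript $(p)$ denotes localization at a prime $p$. Fix $N=n+1\ge2$ and $D\ge3$, and put
$$e=D-1,\qquad q=1-D=-e.$$
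Let $V$ be the standard representation of $\mathrm{GL}_N$, and let $U\subset W=\operatorname{Sym}^DV^\vee$ be the set of smooth forms. For $D=rd$, Arsie and Vistoli [AV] proved that
$$\mathcal H_{\rm sm}(n,r,d)=[U/(\mathrm{GL}_N/\mu_d)].$$
For $r=1$ we take this as the definition; it is the moduli stack of smooth hypersurfaces. Their main theorem states that the Picard group is cyclic of order $re^ng$, where $g=\gcd(d,N)$.

Fulghesu and Vistoli [FV] introduced the related stack $\mathcal X_{N,D}=[U/(\mathrm{GL}_N\times\mathbb G_m)]$, where $\mathbb G_m$ scales forms. By excision,
$$A^*(\mathcal X_{N,D})=\mathbb Z[c_1,\dots,c_N,h]/I$$
for some ideal $I$. Here $c_i=c_i(V)$, and $h$ is the class of the standard character of $\mathbb G_m$. Let $x_i$ be the Chern roots of $V$ and $P(t)=\prod_i(t-x_i)$. Define
$$P(h+qt)-q^NP(t)=\sum_{i=1}^N\alpha_it^{N-i},\qquad J=(\alpha_1,\dots,\alpha_N).$$
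Then $J\subset I$ [FV]. Note that
$$\alpha_1=q^{n}(Nh-Dc_1),\qquad \alpha_i|_{h=0}=\pm q^{N-i}(q^i-1)c_i.\tag{1}$$

### Previous results

For $N=2$ one has $I=J$ [EF]. The Chow rings of stacks of covers of $\mathbb P^1$ are treated by Vistoli [V1], Edidin–Fulghesu [EF], Fulghesu–Viviani [FVi] and Di Lorenzo [DL1]. The equality $I=J$ is also known for quadrics (see [FV]).

For $N,D\ge3$, the ring has to my knowledge been computed in only two cases: plane cubics, by Fulghesu–Vistoli [FV], and plane quartics, by Di Lorenzo–Fulghesu–Vistoli [DFV]. Both need one relation beyond $J$, and both proofs go through the types of singular curves of the given degree. Bishop [Bi] recently built on the quartic case to compute $A^*(\mathcal M_3)$. For general $N$ and $D$, the Picard groups and rational Chow rings are known [AV, FV]; see [DL2] for complete intersections.

### New results

For $m\ge2$ define
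$$B_m(a,b)=a^{m-2\lfloor m/2\rfloor}\prod_{j=0}^{\lfloor m/2\rfloor-1}\bigl(b-j(j+1)(a^2-4b)\bigr).$$
Thus $B_2=b$, $B_3=ab$ and $B_4=b(9b-2a^2)$. Let $\bar c_i$ be the $i$-th elementary symmetric function of the $Dx_j-h$. For $N=3$,
$$\bar c_1=Dc_1-3h,\qquad \bar c_2=D^2c_2-2Dc_1h+3h^2.$$

**Theorem A.**

1. For all $N$ and $D$, one has $I[1/e]=J[1/e]$.
2. If $p\mid e$, then $I_{(p)}$ and $J_{(p)}$ agree in degrees less than $p$, but $I_{(p)}\ne J_{(p)}$ whenever $N\geq3$.
3. For every $D$,
$$A^*(\mathcal X_{3,D})=\mathbb Z[c_1,c_2,c_3,h]/(\alpha_1,\alpha_2,\alpha_3,\ \beta_m),$$
where $m>1$ runs over the prime powers dividing $e$, and
$$\beta_m=(D-2)\,\frac em\,B_m(\bar c_1,\ \bar c_2+e\bar c_1^2).$$
No $\beta_m$ can be omitted.

For $D=3$ we get $\beta_2=21h^2-42hc_1+9c_2+18c_1^2$, which is exactly the extra relation of [FV].

**Theorem B.** Let $A=A^*(\mathcal H_{\rm sm}(n,r,d))$, with $D=rd\geq3$. Then $A$ is torsion in positive degrees, so it is determined by the rings $A_{(p)}$. Below, $\deg\tau=1$ and $\deg c_i=i$.

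1. For every $n$ and every $p\nmid eg$,
$$A_{(p)}\cong\mathbb Z_{(p)}[\tau,c_2,\dots,c_N]\big/\bigl(r\tau,\ (q^2-1)c_2,\ \dots,\ (q^N-1)c_N\bigr).$$
2. If $p\mid e$, there is a surjection $\mathbb Z_{(p)}[c_1,\dots,c_n]/(e^nc_1,e^{n-1}c_2,\dots,ec_n)\to A_{(p)}$ that is bijective in degrees less than $p$. For $n=2$, with $b=c_2+ec_1^2$,
$$A_{(p)}\cong\mathbb Z_{(p)}[c_1,b]\Big/\Bigl(e^2c_1,\ eb,\ \tfrac e{p^j}B_{p^j}(c_1,b)\ \text{ for }1\le j\le v_p(e)\Bigr).$$
3. If $n=2$ and $3\mid d$, put $w=D/3$ and $h=r\tau$. Then $A_{(3)}$ is the quotient of $A^*_{\mathrm{PGL}_3}[\tau]_{(3)}$ by
$$3h,\quad D\gamma_2,\quad h\gamma_2+w\gamma_3,\quad h\gamma_3-w\gamma_2^2,\quad 3D\delta,\quad h(h^2+w^2\gamma_2)(h^6+\delta)+\rho^2h.\tag{2}$$

In part 3 we use the presentation of Vezzosi and Vistoli (see [V2]), with generators of degrees $2,3,6,4$:
$$A^*_{\mathrm{PGL}_3}=\mathbb Z[\gamma_2,\gamma_3,\delta,\rho]/(27\delta-4\gamma_2^3-\gamma_3^2,\ 3\rho,\ \gamma_2\rho,\ \gamma_3\rho).\tag{3}$$

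For $n=2$ the three cases cover all primes. They therefore give the full integral Chow ring, whose degree one part is the group found in [AV]. This includes the stack $\mathcal H_{\rm sm}(2,2,3)$ of K3 double planes. For plane quintics the primary parts assemble to
$$A^*(\mathcal H_{\rm sm}(2,1,5))\cong\mathbb Z[y_1,y_2,y_3]/(16y_1,\ 30y_2,\ 65y_3,\ 15y_2^2),\qquad \deg y_i=i.$$

Proposition 5.1 also treats $p=N$ whenever $N$ is an odd prime dividing $d$. For $n\ge3$ we do not determine the ring at the other primes dividing $g$, nor in degrees $\ge p$ at primes $p\mid e$.

The proofs do not classify singular hypersurfaces. For $p\nmid e$ we compare with $\mathrm{GL}_N(\mathbb F_\ell)$, for primes $\ell$ that are $p$-adically close to $q$. For $p\mid e$ we bound $I$ from above by degenerating to pairs of binary forms, and we attain the bound with the Chern classes of one Koszul complex.

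## 2. Preliminaries

Besides excision and homotopy invariance, we use three standard facts. In the first two, $X$ is smooth.

**(F1)** If $H'$ is the kernel of a surjective character $\chi$ of $H$, then $A^*_{H'}(X)=A^*_H(X)/(c_1\chi)$. A factor $\mathbb G_m$ acting trivially adds a polynomial variable. Consequently, letting a factor $\mathbb G_m$ with class $h$ act through its $r$-th power adjoins a variable $z$ with the relation $h=rz$.

**(F2)** If $G$ is a product of general linear groups and $H\to G$ is a homomorphism from a torus, then $A^*_H(X)=A^*_G(X)\otimes_{A^*_G}A^*_H$. This follows from the flag bundle formula and (F1).

**(F3)** Consider a proper equivariant map, and a subvariety $Y$ of a mixed quotient approximating its target. If the fibre over the generic point of $Y$ has a closed point of degree $m$, then $m[Y]$ is in the image of pushforward.

**Lemma 2.1.** Let $H=H'/\mu_m$, where $\mu_m$ is central and acts faithfully by scalars on a representation $E$ of $H'$. For every smooth $H$-variety $X$, pullback gives $A^*_H(X)[1/m]\cong A^*_{H'}(X)[1/m]$.

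*Proof.* Replace $E$ by a large multiple. The quotient $(E\setminus0)/\mu_m$ is the $\mathbb G_m$-torsor of the $H$-linearized bundle $\mathcal O(-m)$ on $\mathbb PE$. So in degrees less than $\dim E$ we have $A^*_{H'}(X)=A^*_H(X\times\mathbb PE)/(\zeta)$, where $\zeta=c_1\mathcal O(m)$.

It suffices to show that the $\zeta^i$ with $0\le i<\dim E$ form a basis over $A_H^*(X)$ after inverting $m$. On mixed quotients, the fibres are Severi–Brauer varieties of period dividing $m$. They split over extensions of degree dividing a power of $m$, so the $\zeta^i$ generate their Chow groups over $\mathbb Z[1/m]$. Generation follows by excision and noetherian induction. Independence follows by pushing forward. ∎

**Lemma 2.2.** For any permutation $\sigma$ and any $a_i\in k^*$, the form $F=\sum_ia_iX_i^eX_{\sigma(i)}$ is smooth.

*Proof.* Let $M_i$ be the $i$-th term. At a singular point, $0=X_i\partial_iF=eM_i+M_{\sigma^{-1}(i)}$. Since $e\ge2$, going around each cycle gives $M_i=0$ for all $i$. Choose $i$ with $X_i\ne0$. Then $X_{\sigma(i)}=0$, and so $\partial_{\sigma(i)}F=a_iX_i^e\neq0$, a contradiction. ∎

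We treat two groups simultaneously.

* *Linear case:* $G=\mathrm{GL}_N\times\mathbb G_m$, acting by $F\mapsto\lambda F(A^{-1}X)$.
* *Projective case:* $N$ is an odd prime dividing $D$, and $G=\mathrm{PGL}_N\times\mathbb G_m$ acts by $F\mapsto\lambda\det(A)^{D/N}F(A^{-1}X)$.

Let $I=\ker(A_G^*\to A_G^*(U))$. Elements of $I$ restrict to zero on any subgroup fixing a smooth form.

Let $T$ be the diagonal torus and $S=A_T^*$. In the linear case $S=\mathbb Z[x_i,h]$. In the projective case $S=\mathbb Z[x_i-x_j,h]$, and we normalize the $x_i\in\frac1NS$ by $\sum x_i=0$. Put $R=S^{\mathfrak S_N}$, and let $S'\subset S$ consist of the elements symmetric in $x_2,\dots,x_N$.

Both $A_G^*(\mathbb PV)$ and $A_G^*(\mathbb PV^\vee)$ equal $S'$, in any characteristic, since the Levi factors of the stabilizers are products of general linear groups. By localization, pushforward to a point followed by restriction to $T$ is, up to sign,
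$$\partial:S'\to R,\qquad \partial f=\sum_i f^{(1\,i)}/P'(x_i).$$
For an integer $s$ (congruent to $1$ modulo $N$ in the projective case), put
$$E_s=P(h+sx_1),\qquad J_s=\partial(E_sS'),\qquad \Pi_s=\prod_{i,j}(h+sx_i-x_j).$$

The incidence variety $\widetilde Z=\{(F,[v]):\nabla F(v)=0\}$ is a subbundle of $W\times\mathbb PV$. Let $\mathcal E$ be the quotient bundle. Its fibre at the first coordinate point is spanned by the $X_1^eX_j$, so $c_N(\mathcal E)=E_q$. Let $J\subset I$ be the image of pushforward from $\widetilde Z$. Then $J|_T=J_q$.

In the linear case this is the ideal $J$ of the introduction, as shown in [FV]. Indeed, $E_q=\sum\alpha_ix_1^{N-i}$, and $(f,f')\mapsto\partial(ff')$ is a perfect pairing on the free $R$-module $S'$ with basis $1,x_1,\dots,x_1^{N-1}$.

## 3. Primes not dividing $D-1$

The following proposition proves Theorem A(1). The use of Lang's theorem to compute Chow rings of finite groups is taken from Brokemper [Br]. The monomial subgroups below come from the classical description of Sylow subgroups by Weir and Carter–Fong.

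**Proposition 3.1.** Let $f\in I$. In the linear case, $f\in(J_q)_{(p)}$ for every $p\nmid e$. In the projective case, $f|_T\in(J_q+\Pi_qR)_{(p)}$ for $p=N$.

*Proof.* We may assume that $f$ is homogeneous. Write $v=v_p$. Fix $a\ge1$ and put $K=a+\sum_{i=1}^Nv(q^i-1)$.

**Step 1: a finite group $\Gamma$ fixing a smooth form.**

*Linear case.* Let $o$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$. Write $N=oj+s$ with $0\le s<o$. Let $\sigma$ be a product of $j$ disjoint $o$-cycles, and let $C(\sigma)$ be its centralizer in the group of permutation matrices. Set
$$\Gamma=\{(t,\lambda)\in\mu_{p^K}^N\times\mu_{p^a}:\ \lambda t_i^q=t_{\sigma(i)}\text{ for all }i\}\rtimes C(\sigma).$$
This group fixes the smooth form $\sum X_i^eX_{\sigma(i)}$. Taking $t$ scalar shows that every $\lambda\in\mu_{p^a}$ occurs. Therefore
$$v(|\Gamma|)\ \ge\ a+j\,v(q^o-1)+v(j!)+j\,v(o)+s\,v(q-1)\ =\ K.$$
For the last equality, lifting the exponent gives $v(q^{oi}-1)=v(q^o-1)+v(i)$. If $o\nmid i$, then $v(q^i-1)=0$ unless $p=o=2$. In that case each of the $j+s$ odd integers $i\le N$ contributes $1$.

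*Projective case.* Let $\Gamma$ consist of the pairs $([A],\det(A)^{-D/p})$ with $A\in\mu_{p^{v(D)}}^p\rtimes C_p$, where $C_p$ permutes the coordinates cyclically. It fixes the Fermat form, and
$$v(|\Gamma|)=(p-1)v(D)+1=\sum_{i=2}^pv(q^i-1).$$

In both cases $f|_\Gamma=0$.

**Step 2: reduction modulo $\ell$.** The classes $f$, $f|_T$ and $f|_\Gamma$ live on $O/G$, $O/T$ and $O/\Gamma$, for a suitable open subset $O$ of a representation of $G$. Spread out over a finitely generated subring of $k$ these varieties, a cycle representing $f$, and the rational equivalences that give $f|_\Gamma=0$ and express $f|_T$ as a polynomial in characters. For almost every prime $\ell$ we obtain a class $f_\ell\in A_G^*$ over $\overline{\mathbb F}_\ell$ with
$$f_\ell|_\Gamma=0,\qquad f_\ell|_T=f|_T\in S.$$
By Dirichlet's theorem we can choose $\ell\equiv q\pmod{p^K}$. Then $v(\ell^i-1)=v(q^i-1)$ for $i\le N$. From now on we work over $\overline{\mathbb F}_\ell$.

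**Step 3: Lang's theorem.** Let $G$ act on the space $M$ of $N\times N$ matrices by
$$m\mapsto\lambda A^{(\ell)}mA^{-1},$$
with an extra factor $\det(A)^{(1-\ell)/N}$ in the projective case. Here $A^{(\ell)}$ is the entrywise $\ell$-th power. The weights of $M$ are $h+\ell x_i-x_j$. Put $G'=\mathrm{GL}_N\times\mu_{p^a}$ in the linear case and $G'=G$ in the projective case.

By Lang's theorem, $G'$ acts transitively on the set $M^\times$ of invertible matrices. The stabilizers are étale, of order $p^a|\mathrm{GL}_N(\mathbb F_\ell)|$ and $|\mathrm{PGL}_N(\mathbb F_\ell)|$ respectively.

Since $\ell\equiv q\pmod{p^K}$, the group $\Gamma$ fixes the permutation matrix with ones in the positions $(i,\sigma(i))$. In the projective case it fixes the identity matrix. By Step 1, $\Gamma$ has index prime to $p$ in the stabilizer. Transfer shows that $A^*_{G'}(M^\times)_{(p)}\to(A_\Gamma^*)_{(p)}$ is injective. Hence $f_\ell$ vanishes in $A^*_{G'}(M^\times)_{(p)}$.

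**Step 4: singular matrices.** The variety
$$\{(m,[\varphi])\in M\times\mathbb PV^\vee:\ \varphi^{(\ell)}m=0\}$$
is a subbundle of $M\times\mathbb PV^\vee$ with class $E_\ell$. Consider its fibre over a point of corank $c>0$ of a mixed quotient of $M$. Over the perfect closure of the residue field, the reduced fibre is a Severi–Brauer variety of dimension $c-1$. In the linear case it is a projective space. So the fibre has a point of degree prime to $p$, except possibly over $m=0$ in the projective case. Cycles supported on $m=0$ are multiples of $c_{N^2}(M)$, which restricts to $\Pi_\ell$.

By (F1) and (F3), we conclude that $p$-locally
$$f|_T\in J_\ell+p^ahR\quad\text{(linear case)},\qquad f|_T\in J_\ell+\Pi_\ell R\quad\text{(projective case)}.$$
Now $E_\ell\equiv E_q$ and $\Pi_\ell\equiv\Pi_q$ modulo $p^a$; in the projective case this uses $K>a$. Thus $f|_T$ lies in the asserted ideal modulo $p^aR_{(p)}$, for every $a$. Each graded piece of $R_{(p)}$ is a finitely generated $\mathbb Z_{(p)}$-module, so Krull's intersection theorem finishes the proof. ∎

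## 4. Primes dividing $D-1$

In this section $p\mid e$, and coefficients are in $\mathbb Z_{(p)}$ unless stated otherwise. Let
$$I_0=\ker\bigl(A^*_{\mathrm{GL}_N}\to A^*_{\mathrm{GL}_N}(U)\bigr).$$
By (F1), $I_0=I|_{h=0}$. By (1), it contains $J_0=J|_{h=0}=(e^{N-i}c_i)_{1\le i\le N}$.

**Proposition 4.1.** Let $N=3$ and $b=c_2+ec_1^2$. Let $\mathcal P$ be the set of powers $m>1$ of $p$ dividing $e$. Then $I_0$ equals
$$\mathfrak a=\Bigl(e^2c_1,\ eb,\ c_3,\ \tfrac emB_m(c_1,b)\text{ for }m\in\mathcal P\Bigr).$$

The first three generators generate $J_0$. We prove the proposition in §§4.1–4.3, using coordinates $X,Y,Z$.

### 4.1. An upper bound modulo $e$

Let $H=\{\operatorname{diag}(t_1,t_2,1):t_1^e=1\}$. Then $A_H^*=\mathbb Z_{(p)}[x,y]/(ex)$, and $(c_1,c_2,c_3)$ restricts to $(x+y,xy,0)$. Put $\theta=x-y$.

Let $Q$ be the variety of pairs $(\varphi,\psi)$ of coprime forms in $X,Y$, where $\varphi$ is squarefree, monic in $X$ and of degree $e$, and $\psi$ has degree $D$. The group $H$ acts on $Q$.

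**Lemma 4.2.** Every element of $I_0$ vanishes in $A_H^*(Q)$.

*Proof.* Let $H$ act trivially on $\mathbb A^1$, and consider the equivariant map
$$Q\times\mathbb A^1\to W,\qquad(\varphi,\psi,s)\mapsto F=sZ^D+Z\varphi+\psi.$$
Let $\Sigma$ be the locus where $s\ne0$ and $F$ is singular. We claim that $\overline\Sigma$ misses $Q\times0$.

Otherwise there is a point of $Q\times\mathbb A^1$ over a discrete valuation ring, with generic point in $\Sigma$ and special point in $Q\times0$. After an extension, the generic curve has a singular point $(X,Y,Z)$, and there
$$DsZ^e+\varphi=0,\qquad Z\nabla\varphi+\nabla\psi=0,\qquad F=0.$$
The first equation shows that $(X,Y)\ne0$. Scale so that $(X,Y)$ is integral with nonzero reduction. Since the reduction of $\varphi$ is squarefree, one component of $\nabla\varphi(X,Y)$ is a unit. By the second equation $Z$ is integral. The first and third equations now show that the reductions of $\varphi$ and $\psi$ have a common zero. This contradiction proves the claim.

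Put $\Omega=(Q\times\mathbb A^1)\setminus\overline\Sigma$, and let $i:Q\times0\hookrightarrow\Omega$. An element of $I_0$ vanishes on $\Omega\setminus(Q\times0)$, so on $\Omega$ it has the form $i_*\eta$. Its restriction to $Q$ is $i^*i_*\eta=0$, because the normal bundle is equivariantly trivial. ∎

We compute the relations on $Q$ using square factors, as in [V1], and common factors, as in [CF]. Let $M_m$ be the space of binary forms of degree $m$ that are monic in $X$. Let $H$ act on it by $u\mapsto t_1^mu(t_1^{-1}X,t_2^{-1}Y)$. This is a representation with weights $\theta,2\theta,\dots,m\theta$, and it factors through the character $t_1/t_2$.

The complement of $Q$ in the affine space of all pairs $(\varphi,\psi)$ with $\varphi\in M_e$ is covered by two families of finite equivariant maps.

* *Square factors:* $(u,u',\psi)\mapsto(u^2u',\psi)$, with $u\in M_m$, $u'\in M_{e-2m}$ and $1\le m\le e/2$. Comparing the $\mathbb G_m$-equivariant classes of the origins of $M_m\times M_{e-2m}$ and $M_e$ shows that the pushforward of $1$ is
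$$\frac{e!}{m!\,(e-2m)!}\,\theta^m.$$
This is divisible by $e$, since $m+(e-2m)\le e-1$.

* *Common factors:* $(u,u',\psi)\mapsto(uu',\psi)$, with $u\in M_m$, $u'\in M_{e-m}$, $u\mid\psi$ and $1\le m\le e$. Division with remainder shows that $u\mid\psi$ defines a subbundle whose quotient has weights $-(Dy+i\theta)$, $0\le i<m$. Multiplication $M_m\times M_{e-m}\to M_e$ has degree $\binom em$. So modulo $e$ the pushforward of $1$ is
$$\pm\binom em\Theta_m,\qquad\Theta_m=\prod_{i=0}^{m-1}(y+i\theta).$$

The Chow groups of each source are generated by $1$ over $A_H^*$. The largest square factor and the greatest common divisor are canonical, so every point of the complement lifts with the same residue field, also on mixed quotients. By (F3), the classes above generate $\ker(A_H^*\to A_H^*(Q))$.

Let $m'$ be the $p$-part of $\gcd(e,m)$. Then $e/m'$ divides $\binom em$ in $\mathbb Z_{(p)}$, and $\Theta_{m'}$ divides $\Theta_m$. By Lemma 4.2, the image of $I_0$ in $(\mathbb Z_{(p)}/e)[x,y]$ therefore lies in $(\frac em\Theta_m:m\in\mathcal P)$.

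Modulo $m$, the product $\Theta_m$ can be taken over any complete set of residues. We have
$$(y-j\theta)(y+(j+1)\theta)=c_2-j(j+1)(c_1^2-4c_2),$$
and $y+\frac{m+1}2\theta\equiv\frac{m+1}2c_1\pmod m$ for odd $m$. Thus, modulo $m$, $\Theta_m$ is a unit multiple of $B_m(c_1,c_2)\equiv B_m(c_1,b)$. Since $(\mathbb Z_{(p)}/e)[x,y]$ is free over $(\mathbb Z_{(p)}/e)[c_1,c_2]$, we obtain
$$I_0\subset\mathfrak a+(e).\tag{4}$$

### 4.2. The inclusion $I_0\subset\mathfrak a$

The form $X^eY+Y^eZ+Z^D$ is smooth, and it is fixed by $\mu_{e^2}$ acting with weights $(1,-e,0)$. Restriction to $A^*_{\mu_{e^2}}=\mathbb Z_{(p)}[x]/(e^2x)$ sends
$$c_1\mapsto(1-e)x,\qquad b\mapsto0,\qquad c_3\mapsto0.$$
It kills both $I_0$ and $\mathfrak a$. By (4), an element of $I_0$ of degree $i>0$ is congruent modulo $\mathfrak a$ to $\lambda ec_1^i$ for some scalar $\lambda$. Restricting to $\mu_{e^2}$ gives $e\mid\lambda$. Hence $I_0\subset\mathfrak a$.

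### 4.3. The inclusion $\mathfrak a\subset I_0$

The partial derivatives of a smooth form are a regular sequence, and the quotient ring vanishes in degrees above $3(e-1)$. So on $U$ we have an exact equivariant Koszul complex
$$0\to\textstyle\bigwedge^3V\to\bigwedge^2V\otimes\operatorname{Sym}^eV^\vee\to V\otimes\operatorname{Sym}^{2e}V^\vee\to\operatorname{Sym}^{3e}V^\vee\to0.$$
Let $\xi$ be the alternating sum of these representations, with the last one counted positively. Then $c_i(\xi)\in I_0$ for all $i>0$. Let $\operatorname{ev}$ be evaluation at $(x_1,x_2,x_3)=(1,1,0)$, and put $C_i=\operatorname{ev}c_i(\xi)$.

**Lemma 4.3.** For $m\in\mathcal P$, one has $v_p(C_m)=v_p(e/m)$.

*Proof.* Restrict to $\operatorname{diag}(s,s,1)$. The character $\xi(s)=\sum a_is^i$ is the coefficient of $t^{3e}$ in $L(t)/(1-t/s)^2$, where
$$L(t)=(1-st^e)^2(1+t+\dots+t^{e-1}).$$
Writing $L'=\partial L/\partial t$, this gives
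$$\xi(s)=s^{-3e}\bigl((3e+1)L(s)-sL'(s)\bigr).$$
Modulo $s^e-1$ we have $(1-s)\sum_{i<e}s^i\equiv0$. Hence $L(s)\equiv0$, and
$$sL'(s)\equiv(1-s)^2\sum_{i<e}is^i\equiv(1-s)\Bigl(\sum_{i<e}s^i-e\Bigr)\equiv e(s-1).$$
So $\xi(s)\equiv e(1-s)\pmod{s^e-1}$.

It follows that the power sums $\pi_j=\sum_ia_ii^j$ are all divisible by $e$. Since $p$ divides both $m$ and $e$, we have $(i+e)^m\equiv i^m\pmod{pe}$. Therefore $\pi_m\equiv-e\pmod{pe}$.

For $0<j<m$, the inclusion $I_0\subset\mathfrak a$ shows that $p\mid C_j$. Newton's identity now gives
$$mC_m=\sum_{j=1}^m(-1)^{j-1}C_{m-j}\pi_j\equiv\pm e\pmod{pe}.\qquad∎$$

We show by induction on $m\in\mathcal P$ that $\frac emB_m(c_1,b)\in I_0$. Let $\mathfrak a_{<m}$ be generated by $J_0$ and the generators indexed by $m'<m$. By induction, $\mathfrak a_{<m}\subset I_0$. By §4.2,
$$c_m(\xi)\equiv\lambda\tfrac emB_m(c_1,b)\pmod{\mathfrak a_{<m}}$$
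for a scalar $\lambda$. Every element of $\operatorname{ev}(\mathfrak a_{<m})$ is divisible by $pe/m$. By Lemma 4.3, $\lambda$ is a unit, and moreover
$$\tfrac emB_m(c_1,b)\notin\mathfrak a_{<m}.\tag{5}$$
This completes the induction and the proof of Proposition 4.1. ∎

### 4.4. Proof of Theorem A(3)

We check the equality of ideals at each prime $p$.

Suppose $p\nmid e$. Direct expansion gives $\alpha_1=-e^2\bar c_1$ and $D\alpha_2+2h\alpha_1=e(D-2)\bar c_2$. Since $b$ divides $B_m(a,b)$, every $\beta_m$ lies in $J_{(p)}$. This equals $I_{(p)}$ by Theorem A(1).

Suppose $p\mid e$. Apply Lemma 2.1 to the isogeny $(A,t)\mapsto(tA,t^D)$ of $\mathrm{GL}_3\times\mathbb G_m$, whose kernel is $\mu_D$. The new factor $\mathbb G_m$ acts trivially on $U$. Pullback sends $x_i\mapsto x_i+z$ and $h\mapsto Dz$, so $\bar c_i\mapsto D^ic_i$. It carries $J$ to the ideal generated by $J_0$, as one sees by replacing $t$ with $t+z$ in the definition of the $\alpha_i$.

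Hence $I_{(p)}$ and $J_{(p)}$ are generated by the images of $I_0$ and $J_0$ under $c_i\mapsto\bar c_i$. The integer $D-2$ is a unit at $p$, and $\beta_m\in J_{(p)}$ if $p\nmid m$. The presentation now follows from Proposition 4.1, and the necessity of each $\beta_m$ follows from (5). ∎

### 4.5. Proof of Theorem A(2)

For $j\le D+1$, the forms with at least $j$ singular points have codimension at least $j$. To see this, consider an irreducible family of tuples $(F,v_1,\dots,v_j)$, where the $v_i$ are pairwise nonproportional and $\nabla F(v_i)=0$. Differentiating $F(v_i)=0$ gives $\dot F(v_i)=0$ for every tangent vector. These are $j$ independent conditions on $\dot F$, so generic smoothness gives the claim.

Let $Y$ be a subvariety of codimension $i<p$ in a mixed quotient of $W$, supported on the singular forms. Its generic point has at most $i$ geometric singular points. So the fibre of $\widetilde Z$ there has a closed point of degree less than $p$, and $[Y]\in J_{(p)}$ by (F3).

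Now suppose $N\ge3$ and $I_{(p)}=J_{(p)}$. For the subgroup $\operatorname{diag}(t,\dots,t,1)$, (F2) gives $A^*_{\mathbb G_m}(U)/p=\mathbb F_p[x]$. But a smooth form is irreducible, so $F\mapsto F|_{X_N=0}$ is a nowhere vanishing section of a bundle whose Chern roots all equal $-Dx$. Then $x$ is nilpotent, a contradiction. ∎

## 5. The projective case

Let $N=p$ be an odd prime dividing $D$, and let $G=\mathrm{PGL}_p\times\mathbb G_m$. Coefficients are in $\mathbb Z_{(p)}$. We use the following results of Vistoli [V2].

* One has $A^*_{\mathrm{PGL}_p}=\Lambda\oplus\rho\,\mathbb F_p[\delta,\rho]$. The subring $\Lambda$ restricts isomorphically onto the Weyl invariants of the torus, $\delta\in\Lambda$ restricts to $\prod_{i\ne j}(x_i-x_j)$, and $\deg\rho=p+1$.
* Let $C_p\times\mu_p\subset\mathrm{PGL}_p$ be generated by the cyclic shift and $\operatorname{diag}(\omega^i)$, where $\omega$ is a primitive $p$-th root of unity. Its Chow ring modulo $p$ is $\mathbb F_p[\xi,\eta]$. Restriction maps $A^*_{\mathrm{PGL}_p}$ onto the $\mathrm{SL}_2(\mathbb F_p)$-invariants. These form a polynomial ring on the images of $\delta$ and $\rho$, and $\rho\mapsto\pm(\xi^p\eta-\xi\eta^p)$.

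Write $f\mapsto\bar f$ for the resulting map $A_G^*\to\mathbb F_p[\delta,\rho,h]\subset\mathbb F_p[\xi,\eta,h]$. It is injective on torsion.

The smooth forms $\sum_{i\in\mathbb Z/p}\omega^{ai}X_i^eX_{i+b}$, for $a,b\in\mathbb Z/p$, are eigenvectors of $C_p\times\mu_p$. They realize all $p^2$ characters $\chi$. So for $f\in I$, the polynomial $\bar f$ vanishes at each $h=-\chi$. That is,
$$\Phi:=\prod_\chi(h+\chi)\quad\text{divides }\bar f\text{ for every }f\in I.\tag{6}$$

**Proposition 5.1.** There is a class $\epsilon\in I$ of degree $p^2$ with $\epsilon|_T=\Pi_q$ and $\bar\epsilon=\Phi$. These conditions determine it, and $I=J+(\epsilon)$.

*Proof.* Let $Y\subset\operatorname{Hilb}^p(\mathbb PV)$ be the closure of the locus of reduced subschemes. It has dimension $p(p-1)$. For a bundle $\mathcal F$ on $\mathbb PV$, let $\mathcal F^{[p]}$ be the bundle on $Y$ with fibre $H^0(\mathcal F|_Z)$ at $Z$. With $\mathcal T$ the tangent bundle of $\mathbb PV$, define
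$$\epsilon=\int_Yc_{p^2}(\mathcal E^{[p]})\,c_{p(p-1)}(\mathcal T^{[p]})\in A_G^{p^2}.$$
On $U\times Y$ the gradient gives a nowhere vanishing section of $\mathcal E^{[p]}$, so $\epsilon\in I$.

A general diagonal vector field gives a $T$-invariant section of $\mathcal T^{[p]}$. Its only zero is the set of coordinate points. This is a smooth point of $Y$, and the zero is transverse. Hence $\epsilon|_T=\Pi_q$. In particular $\epsilon$ is monic in $h$, so $\bar\epsilon=\Phi$ by (6). Uniqueness follows from injectivity on torsion.

Let $f\in I$. By Proposition 3.1 and the surjectivity of $A^*_G\to R$, we may subtract an element of $J+(\epsilon)$ and assume $f|_T=0$. Then $f\in\rho\,\mathbb F_p[\delta,\rho,h]$. By (6) and division by the monic polynomial $\Phi$, we have $\bar f=\rho\,\Phi\,\overline{f'}$ for some $f'\in A_G^*$. Injectivity on torsion gives $f=\rho\,\epsilon f'$. ∎

**Proposition 5.2.** For $p=3$, the ideal $I\subset A^*_{\mathrm{PGL}_3}[h]$ is generated by the six elements (2).

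*Proof.* With our normalization $c_1=0$, the generators in (3) restrict to
$$\gamma_2=3c_2,\qquad\gamma_3=27c_3,\qquad\delta=4c_2^3+27c_3^2.$$
The kernel of $f\mapsto\bar f$ is $(3,\gamma_2,\gamma_3)$, which is contained in $\Lambda[h]$. By (6), elements of $I$ of degree less than $9$ lie in this kernel. They can therefore be computed on $T$.

*The ideal $J$.* We have $S'=\mathbb Z_{(3)}[a,s,h]$, where $a=3x_1$ and $s=P'(x_1)$. The identities $a^2=3s-\gamma_2$ and $s^3=\delta-\gamma_2s^2$ show that $1,a,s,as,s^2,as^2$ generate $S'$ over $R$. Multiply these by $E_q=\alpha_1x_1^2+\alpha_2x_1+\alpha_3$, where
$$\alpha_1=3q^2h,\qquad\alpha_2=3qh^2+(q-q^3)c_2,\qquad\alpha_3=h^3+c_2h+(q^3-1)c_3,$$
and apply $\partial$. The power sums of the $x_i$ in degrees $1,\dots,5$ are $0,\,-2c_2,\,3c_3,\,2c_2^2,\,-5c_2c_3$. With $q=1-3w$ and $\kappa=1-2w$, we obtain these generators of $J$:
$$\begin{aligned}
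j_1&=\alpha_1=3q^2h,\\
j_2&=3\alpha_2=9qh^2+q(1+q)D\gamma_2,\\
j_3&=-2c_2\alpha_1+3\alpha_3=3h^3+(1-2q^2)h\gamma_2-w(1-3w+3w^2)\gamma_3,\\
j_4&=9c_3\alpha_1-6c_2\alpha_2=q^2h\gamma_3-6qh^2\gamma_2-2q(1+q)w\gamma_2^2,\\
j_5&=4c_2^2\alpha_1+9c_3\alpha_2-3c_2\alpha_3\\
&=\kappa(2q-1)h\gamma_2^2+qh^2\gamma_3-h^3\gamma_2+w\kappa^2\gamma_2\gamma_3,\\
j_6&=-36c_2c_3\alpha_1+12c_2^2\alpha_2+27c_3\alpha_3\\
&=\kappa(1-2q)h\gamma_2\gamma_3+4qh^2\gamma_2^2+h^3\gamma_3+4w\kappa^2\gamma_2^3+(q^3-1)\delta.
\end{aligned}$$
From $j_1$, $j_2$ and $3j_3$ we get $3h$, $D\gamma_2$ and $D\gamma_3$. Since $q\equiv1\pmod3$, it follows that
$$(j_1,j_2,j_3,j_4)=\mathfrak b:=(3h,\ D\gamma_2,\ h\gamma_2+w\gamma_3,\ h\gamma_3-w\gamma_2^2).$$
Modulo $\mathfrak b$,
$$j_5\equiv\nu\gamma_2\gamma_3,\qquad j_6\equiv\nu\gamma_2^3+(q^3-1)\delta,$$
where $\nu=w(\kappa^2-\kappa-w-w^2)=Dw(w-1)$. Since $D\gamma_2\in\mathfrak b$ and $v_3(q^3-1)=v_3(3D)$, we get $J=\mathfrak b+(3D\delta)$.

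*The class $\epsilon$.* We have $\Phi=h^9+\delta h^3+\rho^2h$. Indeed, $\Phi$ is additive in $h$, and its linear coefficient is $\prod_{\chi\ne0}\chi=\rho^2$. Its cubic coefficient is an invariant of degree $6$, hence a multiple of $\delta$. On $\mu_3$, both this coefficient and $\delta$ restrict to $-\eta^6$.

Let $\epsilon'$ be the last element of (2). Then $\overline{\epsilon'}=\Phi$, so $\epsilon-\epsilon'\in(3,\gamma_2,\gamma_3)$. Using $\mathfrak b$ to eliminate $h$, we get $\epsilon-\epsilon'\equiv\lambda\pmod{\mathfrak b}$ for some $\lambda\in\Lambda$ of degree $9$.

Restrict to the stabilizer in $T$ of the Fermat form, whose Chow ring is $S/(h-Dx_i)_i$. In positive degrees this is $\mathbb Z_{(3)}[x_i-x_j]/(D)$, with $h=wa$. The class $\epsilon$ and the ideal $\mathfrak b$ vanish there because they lie in $I$. So does $\epsilon'$, since $h^2+w^2\gamma_2=3w^2s=0$ and $\rho|_T=0$. Hence $\lambda\in D\Lambda$.

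Every element of $\Lambda$ of degree $9$ lies in $(\gamma_2,\gamma_3)$, so $\lambda\in\mathfrak b$. Thus $I=J+(\epsilon')$ by Proposition 5.1. ∎

## 6. Proof of Theorem B

**Part 1.** Let $G_1=\mathrm{GL}_N\times\mathbb G_m$ act on $U$ by $F\mapsto t^rF(A^{-1}X)$. By (F1),
$$A^*_{G_1}(U)=A^*(\mathcal X_{N,D})[z]/(h-rz).$$
The subgroup $\{(t,t^d)\}$ acts trivially, and the quotient by it is $\mathrm{GL}_N/\mu_d$.

Choose integers $u,u'$ with $uN+u'd=g$, and let $G_2\subset G_1$ be the kernel of $\det(A)^ut^{u'}$. Then $G_2\to\mathrm{GL}_N/\mu_d$ is surjective with kernel $\mu_g$. By Lemma 2.1 and (F1),
$$A[1/g]=A^*(\mathcal X_{N,D})[1/g][z]/(h-rz,\ uc_1+u'z).$$
Put $\tau=(d/g)c_1-(N/g)z$. The last relation is equivalent to $c_1=u'\tau$ and $z=-u\tau$. By (1), $\alpha_1=-q^nrg\,\tau$.

Let $p\nmid eg$. By Theorem A(1), the only further relations are the $\alpha_i$. The first one says that $r\tau=0$, which implies $h=0$. By (1), the others become $(q^i-1)c_i=0$. This proves part 1. Tensoring with $\mathbb Q$ shows that $A$ is torsion in positive degrees.

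**Part 2.** If $p\mid e$, then $p\nmid d$, so Lemma 2.1 gives $A_{(p)}=A^*_{\mathrm{GL}_N}(U)_{(p)}$. Now apply Theorem A(2) with $h=0$, and Proposition 4.1.

**Part 3.** If $N\mid d$, the map sending a matrix $M$ to $([M],\det(M)^{-d/N})$ identifies $\mathrm{GL}_N/\mu_d$ with $\mathrm{PGL}_N\times\mathbb G_m$ [AV]. The action on $U$ is that of the projective case, with $\mathbb G_m$ acting through its $r$-th power. By (F1), the Chow ring is obtained from that of §5 by adjoining $\tau$ with $h=r\tau$. For $N=3$, Proposition 5.2 gives the stated presentation. ∎
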